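\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\newtheorem{introthm}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\hat{\mathbb{G}}_a}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
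\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Additive quotients of Artin--Mazur formal groups]{Additive quotients of Artin--Mazur formal groups and the weak ordinarity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective family over a smooth $\Z$-scheme. Chatzistamatiou has constructed a surjection from a part of its Gauss--Manin connection onto the invariant de Rham cohomology of its Artin--Mazur formal group, and has left open whether this map is injective. We prove that the kernel is generated by the homomorphisms from the formal group to the additive group, and that it vanishes if the Hodge structure varies enough. We then prove that the kernel vanishes for all families if and only if the weak ordinarity conjecture holds. The conjecture is also shown to be equivalent to the converse of the theorem that a variety over $\Q$ without holomorphic forms has $1$ modulo $q$ points over $\F_q$ in almost all characteristics.
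\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a connected scheme which is smooth, separated and of finite type over $\Z$. Let $f:X\to S$ be smooth and projective of relative dimension $r$, with all $R^jf_*\OO_X$ locally free. We call such an $f$ a \emph{family}. By \cite[Theorem~3.1.1]{Ch}, the functors $\Phi^i=\Phi^i(X/S)$ of Artin and Mazur \cite{AM} are commutative formal Lie groups over $S$ with tangent spaces $R^if_*\OO_X$. Over $\Q$ these groups are additive. Over $S$ they remember differential equations. Let
$$
\cN_i\subset H^{2r-i}_{\dR}(X_\Q/S_\Q)
$$
be the subconnection generated by $R^{r-i}f_*\Omega^r_{X_\Q/S_\Q}$, and let $H^1_{\inv}(\Phi^i)$ be the part of the de Rham cohomology of $\Phi^i$ generated by the invariant $1$-forms (see \ref{ss-inv}). Using congruences of Stienstra \cite{St}, Chatzistamatiou constructs a horizontal surjection
$$
\pi_i:\cN_i\longrightarrow H^1_{\inv}(\Phi^i)_\Q ,
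$$
and he remarks that he knows no example in which it has a kernel \cite[Corollary~5.3.5, Remark~5.3.6]{Ch}. If $\pi_i$ is injective, then the connection $\cN_i$ can be recovered from the formal group.

The aim of this paper is to understand when this happens. We first compute the kernel. A homomorphism $\Phi^i\to\Ga$ is determined by its differential at the origin, and by duality the differential is a section of $R^{r-i}f_*\Omega^r_{X/S}$.

\begin{introthm}[Theorem \ref{thm-kernel}, Corollary \ref{cor-kernel}]\label{intro-kernel}
The kernel of $\pi_i$ is the subconnection generated by $\mathcal{H}om(\Phi^i,\Ga)_\Q$. It vanishes if there are points of $S$ in infinitely many characteristics at which $\Phi^i$ has finite height.
\end{introthm}

This criterion can be verified when the family varies.

\begin{introthm}[Theorem \ref{thm-vary}]\label{intro-vary}
Let $i\geq 1$. Suppose that the iterated Kodaira--Spencer map
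$$
T_{S/\Z}^{\otimes(i-1)}\otimes R^1f_*\Omega^{i-1}_{X/S}\longrightarrow R^if_*\OO_X
$$
is surjective at the generic point of $S$. Then, for a set of primes $p$ of positive density, $\Phi^i$ has finite height at a generic point of $S\otimes\F_p$. In particular, $\pi_i$ is an isomorphism.
\end{introthm}

For the formal Brauer group the hypothesis concerns only the Kodaira--Spencer map itself. We assume nothing about the monodromy, and we do not assume that an ordinary fibre exists.

In general the question is an arithmetic one. A smooth projective variety in characteristic $p$ is \emph{weakly ordinary} if Frobenius acts bijectively on the cohomology of its structure sheaf. The weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS} predicts that the weakly ordinary closed fibres are dense in every family.

\begin{introthm}[Theorem \ref{thm-equiv}]\label{intro-equiv}
The following statements are equivalent.
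\begin{enumerate}
\item The weak ordinarity conjecture holds.
\item The map $\pi_i$ is an isomorphism for every family and every $i$.
\item There is no family $Y\to\Spec\Z[1/N]$ with $\Phi^j(Y/\Z[1/N])\cong\Ga$ for some $j$.
\item Let $Y$ be a smooth, projective, geometrically connected variety over $\Q$. If $|Y(\F_q)|\equiv 1 \bmod q$ for all powers $q$ of almost all primes, then $H^j(Y,\OO_Y)=0$ for all $j>0$.
\end{enumerate}
\end{introthm}

We do not prove these statements. The weak ordinarity conjecture is open already for curves, and Theorem \ref{intro-equiv} shows that one cannot remove the hypothesis from the last assertion of Theorem \ref{intro-vary} without proving it.

Statement (4) is the converse of a well-known congruence, which Berthelot, Esnault and R\"ulling have proved even for regular models \cite{BER}; see also \cite{Es}. The weak ordinarity conjecture is known to be equivalent to the expected comparison of multiplier ideals with test ideals \cite{MS,Mu}, and to that of Du Bois with $F$-injective singularities \cite{BST}. So each of (2), (3) and (4) implies these comparisons.

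The closest earlier result is an observation of Bhatt, reported in \cite[Remark~3.1]{ST}: the weak ordinarity conjecture follows from the conjecture that Frobenius is non-nilpotent on non-zero coherent cohomology for a dense set of reductions. Theorem \ref{intro-equiv} goes further in two ways. Nilpotence only says that the slopes are positive, whereas (3) and (4) concern slopes that are at least $1$. Moreover, (4) requires control of all cohomological degrees at once. This control comes from Theorem \ref{thm-construction}. For every $X$ over $\Q$ we construct a variety $Y$ over $\Q$ which has a non-zero holomorphic form, but satisfies the congruence at almost every prime where $X$ is not weakly ordinary.

Sections \ref{s-add} and \ref{s-kernel} contain the proof of Theorem \ref{intro-kernel}. Section \ref{s-vary} proves Theorem \ref{intro-vary}; the use of the horizontality of the image of Frobenius made there goes back to Katz \cite{Ka} and Ogus \cite{Og}. The variety $Y$ is constructed in Section \ref{s-construction}, and Theorem \ref{intro-equiv} is deduced in Section \ref{s-wo}. The appendix collects the facts on Schur functors that we use.

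\section{Homomorphisms to the additive group}\label{s-add}

\subsection{}\label{ss-inv}
Let $S$ be as in the introduction, and let $\fX$ be a commutative formal Lie group over $S$. For a sheaf $M$ on $S$ we write $M_\Q$ for its restriction to $S_\Q$.

The invariant $1$-forms on $\fX$ are closed, and they form a copy of $T\fX^\vee$. This gives a morphism of Zariski sheaves
$$
\bar\eta:T\fX^\vee\longrightarrow H^1(\Omega^*_{\fX/S}).
$$
The target carries an integrable connection. The sheaf $H^1_{\inv}(\fX)$ is the smallest $\OO_S$-submodule which is stable under the connection and contains the image of $\bar\eta$ \cite[5.1]{Ch}.

Locally we have $S=\Spec R$ and $\fX=\Spf R[[x]]$ with $x=(x_1,\dots,x_d)$. A closed $1$-form $\omega$ has a unique primitive $\int\omega\in(R\otimes\Q)[[x]]$ without constant term, and $\omega$ is exact if and only if $\int\omega\in R[[x]]$. The form $\omega$ is invariant if and only if $\int\omega$ is a homomorphism to $\Ga$. Therefore $u\mapsto du$ induces an isomorphism
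\begin{equation}\label{eq-A}
\cA(\fX):=\mathcal{H}om(\fX,\Ga)\xrightarrow{\ \cong\ }\ker(\bar\eta).
\end{equation}

\begin{lemma}\label{lem-generic}
If a closed $1$-form $\omega$ over $R$ becomes exact over a non-empty open subset of $\Spec R$, then $\int\omega\in R[1/N][[x]]$ for some integer $N\geq1$. In particular, a local section of $H^1(\Omega^*_{\fX/S})_\Q$ vanishes if its germ at the generic point vanishes.
\end{lemma}

\begin{proof}
The coefficients of $\int\omega$ lie in $R\otimes\Q$ and in $R[1/g]$ for some $g\neq0$. Choose $N$ divisible by all primes whose fibre contains a component of the divisor of $g$. Then the coefficients have no pole along any prime divisor of the normal scheme $\Spec R[1/N]$.
\end{proof}

\subsection{}
A formal Lie group over a field of characteristic $p$ has \emph{finite height} if the endomorphism $[p]$ is finite. In this case $[p]$ is faithfully flat.

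\begin{proposition}\label{prop-height}
Let $\Sigma$ be the set of primes $p$ such that $\fX$ has finite height at some point of $S\otimes\F_p$.
\begin{enumerate}
\item If $\Sigma$ is infinite, then $\cA(\fX)_\Q=0$.
\item If $\Sigma$ is finite and $\fX$ has dimension one, then there is an integer $N\geq 1$ such that $\fX$ is locally isomorphic to $\Ga$ over $S[1/N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $S$ is irreducible and quasi-compact, and $\cA(\fX)$ is a subsheaf of a locally free sheaf. So we may assume that $S=\Spec R$ and $\fX=\Spf R[[x]]$.

(1) Suppose that $\cA(\fX)_\Q\neq0$. Its generic stalk contains a non-zero invariant form defined over $R$. By Lemma \ref{lem-generic} there is a non-zero homomorphism $u:\fX\to\Ga$ over some $R[1/N]$. Let $s$ be a point of characteristic $p\nmid N$ at which $\fX$ has finite height. Choose a discrete valuation ring of the fraction field of $R$ which dominates $\OO_{S,s}$. After dividing $u$ by a power of a uniformizer, we obtain a non-zero homomorphism $\bar u$ over the residue field. But $\bar u\circ[p]=p\bar u=0$, and $[p]$ is faithfully flat. This is a contradiction.

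(2) Let $N$ be the product of the primes in $\Sigma$, and let $p\nmid N$. A one-dimensional formal group of infinite height has $[p]=0$. Since $R/p$ is reduced, we get $[p](x)=pv(x)$ with $v\in xR[[x]]$. The logarithm of $\fX$ has the form $\ell=\sum_{n\geq1}c_nx^n/n$ with $c_n\in R$ and $c_1=1$. Hence
$$
\ell(x)=\frac1p\,\ell([p](x))=\sum_{n\geq1}c_n\frac{p^{n-1}}{n}v(x)^n\in(R\otimes\Z_{(p)})[[x]].
$$
This holds for all $p\nmid N$, so $\ell$ is an isomorphism to $\Ga$ over $R[1/N]$.
\end{proof}

\subsection{}
Let $X\to S$ be a family. Let $\Spec k\to S$ be a point with $k$ algebraically closed of characteristic $p$.

\begin{lemma}\label{lem-cartier}
The group $\Phi^i(X_k/k)$ has finite height if and only if
\begin{equation}\label{eq-slopes}
\sum_{\lambda<1}(1-\lambda)=\dim H^i(X_k,\OO),
\end{equation}
where $\lambda$ runs through the slopes of $H^i_{\mathrm{crys}}(X_k/W(k))\otimes\Q$ with their multiplicities. This is the case if Frobenius is bijective on $H^i(X_k,\OO)$.
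\end{lemma}

\begin{proof}
The $p$-typical Cartier module of the group is $C=H^i(X_k,W\OO)$ \cite[II.4.3]{AM}. Thus $V$ is injective on $C$, the module $C$ is $V$-adically complete and separated, and $C/VC=H^i(X_k,\OO)$. The height is finite if and only if $C$ is free of finite rank over $W(k)$.

The quotient $\bar C=C/C_{\tors}$ is a lattice in the part of slope $<1$ of crystalline cohomology \cite[II.2.13, II.3.5]{Il}. So the left side of \eqref{eq-slopes} is the dimension of $\bar C/V\bar C$. The sequence
$$
0\to C_{\tors}/VC_{\tors}\to C/VC\to\bar C/V\bar C\to0
$$
is exact. Therefore \eqref{eq-slopes} is equivalent to $C_{\tors}=VC_{\tors}$, that is, to $C_{\tors}=0$.

If $F$ is bijective on $C/VC$, then it is bijective on $C$. In this case $p$ is injective on $C$ and $pC=VC$, so $C$ is free of finite rank.
\end{proof}

\section{The kernel of the comparison map}\label{s-kernel}

\subsection{}\label{ss-deligne}
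We recall a theorem of Deligne \cite[1.12, 1.13]{De87}. Let $H$ be a polarizable complex variation of Hodge structure on a smooth connected complex variety. Then there is an isomorphism of variations
\begin{equation}\label{eq-deligne}
H\cong\bigoplus_aL_a\otimes M_a .
\end{equation}
Here the $L_a$ are polarizable complex variations whose local systems are irreducible and pairwise non-isomorphic, and the $M_a$ are constant complex Hodge structures. The Hodge filtration of $L_a$ may be shifted at will, if that of $M_a$ is shifted in the opposite direction.

\subsection{}
Let $f:X\to S$ be a family of relative dimension $r$, and put $H=H^{2r-i}_{\dR}(X_\Q/S_\Q)$. We have $\Fil^{r+1}H=0$, and duality gives
$$
\Fil^rH=R^{r-i}f_*\Omega^r_{X_\Q/S_\Q}=(T\Phi^i)^\vee_\Q .
$$
Let $D$ be the sheaf of differential operators on $S_\Q$, so that $\cN_i=D\cdot\Fil^rH$. By \cite[Theorem~5.3.3, Corollary~5.3.5]{Ch}, the morphism $\bar\eta$ extends to a surjection of $D$-modules $\pi_i:\cN_i\to H^1_{\inv}(\Phi^i)_\Q$.

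\begin{lemma}\label{lem-generated}
Every $\OO$-coherent $D$-submodule $\cK\subset\cN_i$ is generated by $\cK\cap\Fil^rH$.
\end{lemma}

\begin{proof}
We may check this on each connected component of $S(\C)$. Normalize \eqref{eq-deligne} so that $\Fil^0L_a\neq0$ and $\Fil^1L_a=0$. Then $\Fil^{r+1}M_a=0$ and
$$
\Fil^rH=\bigoplus_a\Fil^0L_a\otimes\Fil^rM_a .
$$
Since $L_a$ is irreducible, it is generated by $\Fil^0L_a$. Hence $\cN_i=\bigoplus_aL_a\otimes\Fil^rM_a$. By Schur's lemma, $\cK=\bigoplus_aL_a\otimes M_a'$ for subspaces $M'_a\subset\Fil^rM_a$. This is generated by $\bigoplus_a\Fil^0L_a\otimes M'_a$, which lies in $\Fil^rH$.
\end{proof}

\begin{thm}\label{thm-kernel}
We have $\ker(\pi_i)=D\cdot\cA(\Phi^i)_\Q$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-generic}, a local section of $\cN_i$ lies in $\ker(\pi_i)$ as soon as its generic germ does. So $\ker(\pi_i)$ is coherent. By \eqref{eq-A} we have $\ker(\pi_i)\cap\Fil^rH=\cA(\Phi^i)_\Q$. Now apply Lemma \ref{lem-generated}.
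\end{proof}

Together with Proposition \ref{prop-height} this gives the following.

\begin{corollary}\label{cor-kernel}
If there are points of $S$ in infinitely many characteristics at which $\Phi^i$ has finite height, then $\pi_i$ is an isomorphism. If this condition fails and $\Phi^i$ has dimension one, then $\pi_i=0$.
\end{corollary}

\section{Finite height in varying families}\label{s-vary}

\subsection{Formulation of the theorem}
Let $f:X\to S$ be a family. In this section $H$ denotes $H^i_{\dR}(X/S)$, and $\gr^j$ refers to the Hodge filtration. Over $S_\Q$ the Gauss--Manin connection induces the Kodaira--Spencer maps $\theta:T_{S/\Z}\otimes\gr^jH\to\gr^{j-1}H$.

\begin{thm}\label{thm-vary}
Let $i\geq1$, and suppose that
$$
\theta^{i-1}:T_{S/\Z}^{\otimes(i-1)}\otimes\gr^{i-1}H\longrightarrow\gr^0H
$$
is surjective at the generic point of $S$. Then there is a number field $K'$ such that, for almost all primes $p$ which split completely in $K'$, the group $\Phi^i$ has finite height at a generic point of $S\otimes\F_p$. The map $\pi_i$ is an isomorphism.
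\end{thm}

The proof uses the decomposition \eqref{eq-deligne}. We show that Frobenius respects it, and that each $L_a$ generically has as many unit roots as its Hodge numbers allow. We have no control over the slopes of the constant factors $M_a$. But the hypothesis forces the relevant $M_a$ to have Hodge numbers in degrees $0$ and $1$ only, and then their slopes do not affect \eqref{eq-slopes}.

\subsection{Frobenius and horizontal endomorphisms}\label{ss-frob}
In proving the first assertion of the theorem we may replace $S$ by a connected \'etale $S$-scheme. So we assume the following. The scheme $S=\Spec R$ is smooth over $\OO_K[1/N]$, for a number field $K$, and has geometrically connected fibres. It has a section $s$ and \'etale coordinates $t_1,\dots,t_n$ which vanish along $s$. The Hodge cohomology of $X/S$ is locally free, and the Hodge spectral sequence degenerates. We are free to enlarge $K$ and $N$.

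Let $v$ be a place of $K$ over a prime $p\nmid N$, with $K_v=\Q_p$. Let $\hat R$ be the $v$-adic completion of $R$, and let $\sigma$ be the lift of Frobenius to $\hat R$ with $\sigma(t_j)=t_j^p$.

Let $Z\to S$ be smooth and projective of relative dimension $d$, and put $\cH=H^m_{\dR}(Z_K/S_K)$. Crystalline cohomology provides a $\sigma$-linear endomorphism $\phi$ of $\cH\otimes\hat R[1/p]$. Its linearization is a horizontal isomorphism, and along $s$ it is the crystalline Frobenius of the fibre. Let $E$ be the $K$-algebra of horizontal endomorphisms of $\cH$. The connection is regular, so $E\otimes_K\C$ is the commutant of the monodromy. In particular $E$ is semisimple.

\begin{lemma}\label{lem-centre}
There is a finite extension $K'/K$ with the following property. If $p\nmid N$ splits completely in $K'$, then $E\otimes_KK_v$ has a $\Q_p$-algebra automorphism $\alpha$ which is the identity on the centre and satisfies $\phi\circ e=\alpha(e)\circ\phi$ for all $e$.
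\end{lemma}

\begin{proof}
Let $\bar Z$ be a smooth projective compactification of $(Z\times_SZ)_K$. Write $Z_s$ for the fibre over $s_K$. Restriction, the K\"unneth formula and Poincar\'e duality give a map
$$
H^{2d}(\bar Z)(d)\longrightarrow H^{2d}(Z_s\times Z_s)(d)\longrightarrow\End H^m(Z_s)
$$
in each cohomology theory. In Betti cohomology its image is the commutant of the monodromy \cite[4.1.1]{De71}. So in de Rham cohomology the image is the restriction of $E$ to $s$. In $p$-adic \'etale cohomology the image is a semisimple subalgebra $E_p$ which is stable under $\mathrm{Gal}(\bar K/K)$. It is unramified outside $pN$ and crystalline above $p$. The comparison isomorphisms \cite{Fa} identify the algebra $D_{\mathrm{cris}}(E_p)$, taken at $v$, with $E\otimes_KK_v$. Its Frobenius $\alpha$ is conjugation by the Frobenius of the fibre.

The identity $\phi\circ e=\alpha(e)\circ\phi$ thus holds along $s$. Both sides have horizontal linearizations, so it holds over $\Q_p[[t_1,\dots,t_n]]$. This ring contains $\hat R[1/p]$, because $\hat R/p$ is a domain.

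The centre of $E_p$ is an \'etale $\Q_p$-algebra whose dimension $c$ does not depend on $p$. The Galois group acts on it through a quotient of order at most $c!$. A crystalline representation with finite image is unramified, so this quotient is unramified outside $N$. By the theorem of Hermite, the compositum $K'$ of all extensions of $K$ which have degree at most $c!$ and are unramified outside $N$ is a number field. If $p$ splits completely in $K'$, then the decomposition group at $v$ acts trivially on the centre of $E_p$. Hence $\alpha$ is trivial on the centre of $E\otimes_KK_v$.
\end{proof}

\subsection{A multiplicity one statement}

\begin{lemma}\label{lem-mult}
Let $L$ be a polarizable complex variation of Hodge structure on a smooth connected complex variety, with irreducible local system. Suppose that $\Fil^0L=L$ and that $h=\rk\gr^0L$ is positive. Then $\bigwedge^hL=L'\oplus L''$, where $L'$ is irreducible, $\gr^0L'$ has rank one, $L''\subset\Fil^1\bigwedge^hL$, and the local system $L'$ does not occur in $L''$.
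\end{lemma}

\begin{proof}
Let $G\subset\mathrm{GL}(L_s)$ be the Zariski closure of the monodromy at a point $s$, and let $\mathfrak g$ be its Lie algebra. Let $\delta\in\End(L_s)$ act by $j$ on the Hodge component of degree $j$. The group $G$ is reductive, so it is the subgroup fixing all its invariant tensors. The spaces of invariant tensors are stable under $\delta$, by the theorem of the fixed part. Hence the one-parameter group generated by $\delta$ normalizes $G$, and $g\delta g^{-1}-\delta\in\mathfrak g$ for all $g\in G$.

The class of $\delta$ in $\End(L_s)/\mathfrak g$ is therefore invariant. It lifts to an invariant endomorphism, which is a scalar. Thus $\delta\in\mathfrak g+\C$. It follows that all $G$-submodules of $\bigwedge^hL_s$ are graded, and that all $G$-linear maps between them preserve the grading. Decompose $\bigwedge^hL_s$ into irreducible $G$-modules. Its component of degree $0$ is a line. So exactly one summand has a non-zero component of degree $0$, and this summand is isomorphic to none of the others.
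\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm-vary}]
The last assertion follows from the first and Corollary \ref{cor-kernel}. We work in the situation of \ref{ss-frob}.

\emph{Step 1.} Enlarge $K$ so that the algebra $E$ of horizontal endomorphisms of $H_K$ is a product of matrix algebras $\End(M_a)$. Then $H_K=\bigoplus_aL_a\otimes M_a$, and over $\C$ this is the decomposition \eqref{eq-deligne}. The filtrations of the factors are defined over $K$. Indeed, the steps of the filtration of $M_a\otimes\C$ are precisely the subspaces stable under the algebra of filtered horizontal endomorphisms, which is defined over $K$. The filtration of $L_a$ is then induced, up to a shift, by any embedding $L_a\otimes m\subset H_K$. We normalize it so that $\Fil^0L_a=L_a$ and $\gr^0L_a\neq0$. Then $\Fil^0M_a=M_a$.

Call $a$ \emph{relevant} if $\gr^0M_a\neq0$. On $L_a\otimes M_a$ the map $\theta$ acts through the first factor. So the hypothesis gives $\gr^{i-1}L_a\neq0$ for relevant $a$. Since $\Fil^{i+1}H=0$, we conclude that
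\begin{equation}\label{eq-level}
\Fil^2M_a=0\qquad\text{for all relevant $a$.}
\end{equation}

Put $h_a=\rk\gr^0L_a$. After enlarging $K$, the decomposition $\bigwedge^{h_a}L_a=L_a'\oplus L''_a$ of Lemma \ref{lem-mult} is defined over $K$. The dual of $L'_a$ is irreducible. It is therefore spanned by finitely many iterated covariant derivatives of linear forms which vanish on $\Fil^1L'_a$. After enlarging $N$, all these objects, decompositions and properties extend over $R$ and $\OO_K[1/N]$, with locally free graded pieces.

\emph{Step 2.} Choose $K'$ so that Lemma \ref{lem-centre} holds for $H$, and for $H^{hi}_{\dR}$ of the $h$-fold fibre power of $X$ for all $h\leq\rk H$. Let $p\nmid N$ be a prime with $p>2r$ which splits completely in $K'$, and fix $v\mid p$.

The map $\phi$ commutes with the central idempotents of $E$, so it preserves each summand $L\otimes M=L_a\otimes M_a$. By the theorem of Skolem and Noether, $\alpha$ acts on $\End(M)\otimes_K\Q_p$ as conjugation by some $\phi_M$. Then $(1\otimes\phi_M)^{-1}\circ\phi$ commutes with $\End(M)$. Hence
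$$
\phi=\phi_L\otimes\phi_M ,
$$
where $\phi_L$ is $\sigma$-linear with horizontal linearization. Put $h=h_a$. In the same way, $\phi^{\otimes h}$ preserves the isotypic components of $L^{\otimes h}\otimes M^{\otimes h}$. So $\bigwedge^h\phi_L$ preserves $L'$ and $L''$.

\emph{Step 3.} Let $\kappa$ be the fraction field of $\hat R/p$, let $k$ be an algebraic closure of $\kappa$, and put $W=W(k)$. The lift $\sigma$ determines a homomorphism $\hat R\to W$ which is compatible with Frobenius. It identifies $(H_W,\phi)$ with the crystalline cohomology of $X_k$.

For a filtered $W$-lattice $\Lambda$ put $\tilde\Lambda=\sum_jp^{-j}\Fil^j\Lambda$. The lattice $H_W$ is strongly divisible, that is, $\phi(\tilde H_W)=H_W$ \cite{Ma,FM}. Hence
$$
\phi_L(\tilde L_W)\otimes\phi_M(\tilde M_W)=L_W\otimes M_W .
$$
By the theory of elementary divisors, a tensor product of two lattices determines its factors up to homothety. So after multiplying $\phi_L$ and $\phi_M$ by inverse powers of $p$ we have
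\begin{equation}\label{eq-strong}
\phi_L(\tilde L_W)=L_W,\qquad\phi_M(\tilde M_W)=M_W .
\end{equation}
In particular $\phi_L$ is defined over $\hat R=\hat R[1/p]\cap W$. Its reduction on $L_k$ has kernel $\Fil^1L_k$ and rank $h$.

\emph{Step 4.} We claim that $L_W$ has slope $0$ with multiplicity $h$, and that its other slopes are at least $1$. Let $U\subset L_\kappa$ be the image of the linearization of $\phi_L$ modulo $p$. It is a horizontal subspace of dimension $h$. Modulo $p$, the map $\bigwedge^h\phi_L$ kills $L''\subset\Fil^1$ and preserves $L'$. So $\bigwedge^hU$ is a horizontal line in $L'_\kappa$.

If this line were contained in $\Fil^1L'_\kappa$, it would be killed by the linear forms of Step 1 and by all their covariant derivatives. This is impossible, because these span the dual of $L'_\kappa$. Hence $U\cap\Fil^1L_\kappa=0$. So the kernel and the image of $\phi_L$ on $L_k$ are complementary. The Fitting decomposition now writes $L_W$ as the sum of a lattice of rank $h$ on which $\phi_L$ is bijective and a lattice on which $\phi_L$ is divisible by $p$. This proves the claim.

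\emph{Step 5.} If $a$ is not relevant, then $\phi_M$ is divisible by $p$ by \eqref{eq-strong}, and all slopes of $L\otimes M$ are at least $1$. If $a$ is relevant, then \eqref{eq-level} and \eqref{eq-strong} show that the slopes of $M$ lie in $[0,1]$ and have sum $\dim\gr^1M$. By Step 4 the slopes $<1$ of $L\otimes M$ are those of $M$, each repeated $h$ times. In both cases the contribution of $L\otimes M$ to the left side of \eqref{eq-slopes} is
$$
h\cdot\dim\gr^0M=\rk\gr^0(L\otimes M).
$$
Summing over $a$ and using Lemma \ref{lem-cartier}, we see that $\Phi^i(X_k/k)$ has finite height.
\end{proof}

\begin{remark}
The same statement with the exponent $i-2$ in place of $i-1$ would apply to the formal Brauer group of every variety over a number field. Our method says nothing about this case.
\end{remark}

\section{Varieties with holomorphic forms and large slopes}\label{s-construction}

\subsection{Formulation of the theorem}
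Let $T$ be a smooth projective scheme over $\Q$. For almost all $p$ it has a smooth reduction $T_p$. We write $H^i(T)=H^i_{\dR}(T/\Q)$. For almost all $p$ the space $H^i(T)\otimes\Q_p$ carries the crystalline Frobenius $\phi_p$ of $T_p$. The valuations of its eigenvalues are the \emph{slopes at $p$}.

\begin{thm}\label{thm-construction}
Let $X$ be a smooth, projective, geometrically connected variety over $\Q$. There is a smooth, projective, geometrically connected variety $Y$ over $\Q$ with the following properties.
\begin{enumerate}
\item We have $\dim H^j(Y,\OO_Y)=1$ for some $j>0$.
\item For all but finitely many of the primes $p$ such that $X_p$ is not weakly ordinary, all slopes of $H^{>0}(Y)$ at $p$ are at least $1$.
\end{enumerate}
\end{thm}

A suitable Schur functor of $H^*(X)$ has the required Hodge numbers and slopes. It is a summand of the cohomology of a power of $X$. The difficulty is to get rid of the other summands, since any variety dominating $X$, or a symmetric power of $X$, inherits the unit roots of $X$.

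\subsection{Slopes}
Call a graded subspace $M\subset H^*(T)$ \emph{admissible} if $M\otimes\Q_p$ is stable under $\phi_p$ for almost all $p$. The image of a pull-back is admissible. If a finite group $G$ acts on $T$, then the image of any element of $\Q[G]$ is admissible. We write $\bar M$ for the image of $M$ in $H^*(T,\OO_T)$.

\begin{lemma}\label{lem-slopes}
Let $M'\subset M$ be admissible subspaces of $H^*(T)$. The following statements hold for almost all $p$.
\begin{enumerate}
\item Every slope of $M$ is either $0$ or at least $1/\dim M$.
\item If $\bar M'=\bar M$, then all slopes of $M/M'$ are at least $1$.
\item The multiplicity of the slope $0$ in $H^i(T)$ is at most $\dim H^i(T,\OO)$. Equality holds if and only if Frobenius is bijective on $H^i(T_p,\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a model of $T$ over $\Z[1/N]$ with free Hodge cohomology and degenerate Hodge spectral sequence. Let $\Lambda$ be its de Rham cohomology. For $p\nmid N$, the map $\phi_p$ preserves $\Lambda\otimes\Z_p$. On $\Lambda/p$ it kills $\Fil^1$, and on the quotient $H^*(T_p,\OO)$ it induces the usual Frobenius. This gives (3). It also gives (1), because the characteristic polynomial of $\phi_p$ on $M$ has coefficients in $\Z_p$.

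In (2) we have $M=M'+(M\cap\Fil^1)$. After enlarging $N$, the same equality holds for the intersections with $\Lambda$. Then $\phi_p$ is divisible by $p$ on the image of $(M\cap\Lambda)\otimes\Z_p$ in $(M/M')\otimes\Q_p$.
\end{proof}

\subsection{Quotients and hypersurfaces}
Let a finite group $G$ act on $T$. Quotient singularities in characteristic zero are rational \cite[Proposition~5.15]{KM}. So for every smooth projective $Y$ which is birational to $T/G$ we have
\begin{equation}\label{eq-quotient}
H^*(Y,\OO)\cong H^*(T,\OO)^G .
\end{equation}
The next lemma lets us pick out an arbitrary isotypic part instead of the invariants.

\begin{lemma}\label{lem-moore}
Let $P\neq0$ be a finite-dimensional representation of a finite group $G$ over $\Q$. There are a finite group $A$ and a smooth hypersurface $Q$ over $\Q$, of some dimension $d\geq2$ and with an action of $G\times A$, such that
$$
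H^0(Q,\OO)=\Q,\qquad H^d(Q,\OO)^A\cong P,\qquad H^l(Q,\OO)=0\quad\text{for $l\neq0,d$.}
$$
\end{lemma}

\begin{proof}
Choose a multiple $e$ of $2|G|$ such that $k=e-\dim P-1$ is at least $3$. The invariant forms of degree $e$ on $P$ have no common zero except the origin, because they include the forms $(\prod_{\gamma\in G}\gamma\ell)^{e/|G|}$ with $\ell$ linear. By Bertini's theorem there is a non-singular invariant form $g$ of degree $e$ with rational coefficients. Let $Q$ be the smooth hypersurface
$$
g(w)+u_1^e+\dots+u_k^e=0
$$
in the projective space of lines in $P\oplus\Q^k$.

Let $G$ act on $u_1$ by the character $\det P$, whose values are $\pm1$, and trivially on $u_2,\dots,u_k$. Let $A$ be the group of sign changes of an even number of the $u_l$. Then $G\times A$ fixes the equation and acts with determinant $1$. The degree $e$ exceeds the number of variables by one. So the Poincar\'e residue identifies $H^0(Q,\Omega^d_Q)$ equivariantly with the space of linear forms. By Serre duality $H^d(Q,\OO)\cong P\oplus\Q^k$, and the $A$-invariants are $P$.
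\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm-construction}]
\emph{Step 1.} Choose a finite morphism $X\to\PP^n$ with $n=\dim X$. Take a Galois closure of the extension of function fields, with group $\Gamma$. Let $\Gamma_0\subset\Gamma$ be the subgroup belonging to $X$. Let $X'$ be a projective $\Gamma$-equivariant resolution of the normalization of $\PP^n$ in the Galois closure. It maps to $X$; it need not be geometrically connected. By \eqref{eq-quotient},
\begin{equation}\label{eq-gamma}
H^*(X',\OO)^\Gamma=\Q,\qquad H^*(X',\OO)^{\Gamma_0}=H^*(X,\OO).
\end{equation}
Put $B=H^*(X')^{\Gamma_0}$ and $c=\dim B$. Then $B$ contains $H^*(X)$, and $\bar B=H^*(X,\OO)$. Let $a\geq1$ and $b\geq0$ be the dimensions of the even and the odd part of $\bar B$. Let $\lambda$ be the partition with $a$ parts equal to $b+c$ and $c$ parts equal to $b$, and put $m=|\lambda|$.

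The group $G=\Gamma^m\rtimes\fS_m$ acts on $Z=(X')^m$. Let $P_\lambda$ be the irreducible rational representation of $\fS_m$ attached to $\lambda$. We view it as a representation of $\Gamma_0^m\rtimes\fS_m$ and let $P$ be the induced representation of $G$. With the notation of the appendix, the K\"unneth formula and Frobenius reciprocity give
\begin{equation}\label{eq-schur}
\Hom_G(P,H^*(Z))=\Sch_\lambda(B),\qquad\Hom_G(P,H^*(Z,\OO))=\Sch_\lambda(\bar B).
\end{equation}
The first equality is compatible with $\phi_p$ for almost all $p$. By \eqref{eq-gamma} we also have $H^*(Z,\OO)^G=\Q$.

\emph{Step 2.} Take $Q$, $A$ and $d$ from Lemma \ref{lem-moore}. Put $T=Z\times Q$, and let $Y$ be a projective resolution of $T/(G\times A)$. Rational representations of finite groups are self-dual. So \eqref{eq-quotient} and \eqref{eq-schur} give
$$
H^*(Y,\OO)\cong\Q\oplus\Sch_\lambda(\bar B)[-d].
$$
In particular $H^0(Y,\OO)=\Q$, and $Y$ is geometrically connected. By Lemma \ref{lem-schur}(1), the non-zero component of highest degree has dimension one. This proves (1).

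\emph{Step 3.} From now on $p$ is a prime such that $X_p$ is not weakly ordinary. We discard the finitely many primes which are excluded by the applications of Lemma \ref{lem-slopes} below.

Write $B\otimes\Q_p=B_0\oplus B_+$, where $B_0$ is the part of slope $0$ and $B_+$ is the part of positive slope. By Lemma \ref{lem-slopes}(2), $B_0$ is the part of slope $0$ of $H^*(X)$. By Lemma \ref{lem-slopes}(3), its even and odd parts have dimensions $a'\leq a$ and $b'\leq b$, with $(a',b')\neq(a,b)$. By Lemma \ref{lem-schur}(2), $\Sch_\lambda(B)\otimes\Q_p$ is a sum of terms $\Sch_\mu(B_0)\otimes\Sch_\nu(B_+)$ with $|\nu|\geq c$. The slopes of $B_+$ are at least $1/c$. Hence all slopes of $\Sch_\lambda(B)$ are at least $1$.

Let $\epsilon\in\Q[G]$ be the central idempotent which acts as the identity on the irreducible constituents of $P$ and kills all other irreducible representations. The space $\epsilon H^*(Z)$ is a quotient of $P\otimes\Hom_G(P,H^*(Z))$. By \eqref{eq-schur}, all its slopes are at least $1$.

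\emph{Step 4.} Put $J=H^{>0}(Q)^A$. Using self-duality again, we see that $H^{>0}(T)^{G\times A}$ is contained in
$$
H^{>0}(Z)^G\ \oplus\ \bigl(\epsilon H^*(Z)\otimes\epsilon J\bigr)\ \oplus\ \bigl(H^*(Z)\otimes(1-\epsilon)J\bigr).
$$
The spaces $H^{>0}(Z)^G$ and $(1-\epsilon)J$ have zero image in the cohomology of the structure sheaf. So their slopes are at least $1$ by Lemma \ref{lem-slopes}(2). All slopes of the remaining factors are non-negative. Together with Step 3, this shows that all slopes of $H^{>0}(T)^{G\times A}$ are at least $1$.

Finally, let $T'$ be a projective equivariant resolution of the closure of the graph of $T\dashrightarrow Y$. The birational morphism $T'\to T$ induces an isomorphism on $H^*(\OO)$. By Lemma \ref{lem-slopes}(2), all slopes of $H^{>0}(T')^{G\times A}$ are at least $1$. The surjection $T'\to Y$ embeds $H^{>0}(Y)$ into this space, which proves (2).
\end{proof}

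\section{Weak ordinarity}\label{s-wo}

\subsection{}
We use the weak ordinarity conjecture in the following form.

\begin{conjecture}[\cite{MS}]\label{conj-wo}
For every family $X\to S$, the closed points $s$ such that $X_s$ is weakly ordinary are dense in $S$.
\end{conjecture}

The formulation in \cite[Conjecture~1.1]{MS} asks for bijectivity in the top degree only. The two forms are equivalent. Indeed, in characteristic zero $H^i(X,\OO)$ embeds into the top coherent cohomology of a general linear section of dimension $i$. It suffices to apply the top-degree form to the product of these sections, taken over all $i>0$ with $H^i(X,\OO)\neq0$.

\subsection{}
We recall the relation between slopes and congruences.

\begin{lemma}\label{lem-count}
Let $Y$ be smooth, projective and geometrically connected over $\F_p$. Then $|Y(\F_q)|\equiv1\bmod q$ for all powers $q$ of $p$ if and only if all slopes of its crystalline cohomology in positive degrees are at least $1$.
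\end{lemma}

\begin{proof}
Let $\beta$ run through the eigenvalues of Frobenius in positive degrees. The trace formula gives
$$
\sum_{n\geq1}\frac{|Y(\F_{p^n})|-1}{p^n}\,t^n=\sum_\beta\pm\frac{\beta t/p}{1-\beta t/p},
$$
where the sign is given by the parity of the degree. Eigenvalues in different degrees have different complex absolute values \cite{KaM}, so no pole cancels. If the left side has integral coefficients, then it has no pole in the open $p$-adic unit disc, and all $\beta/p$ are $p$-adic integers. The converse is clear.
\end{proof}

\begin{thm}\label{thm-equiv}
The four statements in Theorem \ref{intro-equiv} are equivalent.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). A dense set of closed points of $S$ meets infinitely many characteristics. At a weakly ordinary fibre, $\Phi^i$ has finite height by Lemma \ref{lem-cartier}. Apply Corollary \ref{cor-kernel}.

(2)$\Rightarrow$(3). If $\Phi^j\cong\Ga$, then $\ker(\pi_j)\neq0$ by Theorem \ref{thm-kernel}.

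(1)$\Rightarrow$(4). Suppose that $H^j(Y,\OO)\neq0$ for some $j>0$. By (1) and Lemma \ref{lem-slopes}(3), the slope $0$ occurs in $H^j(Y)$ at infinitely many primes. By Lemma \ref{lem-count} the congruence fails for some power of each of them.

It remains to show that (3) and (4) both fail if (1) fails. In this case there is a family $X\to S$ without any weakly ordinary closed fibre. A closed point of $S_\Q$ gives a morphism $\Spec\OO_K[1/N]\to S$ for a number field $K$. We may assume that the components of $X_K$ are geometrically connected. Let $X_0$ be the product of their Weil restrictions to $\Q$. For almost all $p$, the geometric reduction of $X_0$ is a product, and its factors include the geometric reductions of these components at all places above $p$. By the K\"unneth formula, a product of connected varieties is weakly ordinary only if all its factors are. So $X_0$ has only finitely many weakly ordinary reductions.

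Let $Y$ and $j$ be given by Theorem \ref{thm-construction} for $X_0$. For suitable $N$, the variety $Y$ extends to a family over $\Z[1/N]$, and all slopes of $H^{>0}(Y)$ are at least $1$ at every $p\nmid N$. By Lemma \ref{lem-count}, $Y$ is a counterexample to (4). The group $\Phi^j(Y/\Z[1/N])$ has dimension one, and by Lemma \ref{lem-cartier} it has infinite height at every $p\nmid N$. By Proposition \ref{prop-height}(2) it becomes isomorphic to $\Ga$ after enlarging $N$. So $Y$ is also a counterexample to (3).
\end{proof}

\begin{example}
In statement (4) of Theorem \ref{intro-equiv} one cannot replace ``almost all primes'' by ``a set of primes of density at least $1-\varepsilon$'' for any fixed $\varepsilon>0$. Let $K$ be a CM field which is Galois over $\Q$, and choose a CM type $\Psi$ of $K$ whose stabilizer under left translation is trivial. Such types exist for fields of arbitrarily large degree, for instance for the cyclotomic fields of large prime conductor. Let $X$ be the Weil restriction to $\Q$ of an abelian variety of type $(K,\Psi)$. By the formula of Shimura and Taniyama, $X_p$ can be ordinary only if a decomposition group at $p$ stabilizes $\Psi$, that is, only if $p$ splits completely in $K$. Theorem \ref{thm-construction} gives a variety with a non-zero holomorphic form of positive degree which satisfies the congruence at a set of primes of density at least $1-1/[K:\Q]$.
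\end{example}

\appendix

\section{Schur functors}

\subsection{}
Let $B$ be a finite-dimensional graded vector space over a field of characteristic zero. We say that $B$ has dimension $(a|b)$ if its even and odd parts have dimensions $a$ and $b$. The symmetric group $\fS_m$ acts on $B^{\otimes m}$ with the Koszul signs. For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of $m$, let $P_\lambda$ be the corresponding irreducible representation, and put
$$
\Sch_\lambda(B)=\Hom_{\fS_m}(P_\lambda,B^{\otimes m}).
$$
We need three standard facts.
\begin{itemize}
\item[(i)] $\Sch_\lambda(B)\neq0$ if and only if $\lambda_{a+1}\leq b$ \cite[1.9]{De02}.
\item[(ii)] $\Sch_\lambda(B'\oplus B'')$ is functorially a sum of terms $\Sch_\mu(B')\otimes\Sch_\nu(B'')$ with $\mu\subset\lambda$ and $|\mu|+|\nu|=|\lambda|$ \cite[1.8]{De02}.
\item[(iii)] Suppose that $\lambda_a\geq b\geq\lambda_{a+1}$. Let $\rho$ be the part of $\lambda$ to the right of the rectangle with $a$ rows and $b$ columns, and let $\tau$ be the transpose of the part below it. Then the character of $\Sch_\lambda(B)$ is
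$$
s_\rho(x_1,\dots,x_a)\,s_\tau(y_1,\dots,y_b)\prod_{k,l}(x_k+y_l),
$$
where the $x_k$ and $y_l$ correspond to bases of the even and the odd part, and $s_\rho$, $s_\tau$ are Schur polynomials \cite[Theorem~6.20]{BR}.
\end{itemize}

\begin{lemma}\label{lem-schur}
Let $a,c\geq1$ and $b\geq0$. Let $\lambda$ be the partition with $a$ parts equal to $b+c$ and $c$ parts equal to $b$.
\begin{enumerate}
\item If $B$ has dimension $(a|b)$, then $\Sch_\lambda(B)\neq0$, and its non-zero component of highest degree has dimension one.
\item Suppose that $B'$ has dimension $(a'|b')$ with $a'\leq a$, $b'\leq b$ and $(a',b')\neq(a,b)$. Then every non-zero term in {\rm(ii)} has $|\nu|\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (iii) the character is $(x_1\cdots x_ay_1\cdots y_b)^c\prod_{k,l}(x_k+y_l)$. We obtain the Poincar\'e polynomial by substituting even powers of $t$ for the $x_k$ and odd powers of $t$ for the $y_l$. Every factor then has leading coefficient $1$.

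(2) By (i) a non-zero term has $\mu_{a'+1}\leq b'$. If $a'<a$, then $\mu_a\leq b$, so $\mu$ misses at least $c$ boxes of the $a$-th row of $\lambda$. If $b'<b$, then $\mu_{a+1}<b$, so $\mu$ misses a box in each of the last $c$ rows of $\lambda$.
\end{proof}

\begin{thebibliography}{KaM}

\bibitem[AM]{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[BER]{BER} P.~Berthelot, H.~Esnault and K.~R\"ulling, \emph{Rational points over finite fields for regular models of algebraic varieties of Hodge type $\geq1$}, Ann. of Math. (2) \textbf{176} (2012), 413--508.

\bibitem[BST]{BST} B.~Bhatt, K.~Schwede and S.~Takagi, \emph{The weak ordinarity conjecture and $F$-singularities}, arXiv:1307.3763.

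\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{Commutative formal groups arising from schemes}, arXiv:1203.4926.

\bibitem[De1]{De71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[De2]{De87} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[De3]{De02} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[Es]{Es} H.~Esnault, \emph{Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point}, Invent. Math. \textbf{151} (2003), 187--191.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FM]{FM} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987), 179--207.

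\bibitem[Il]{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Ka]{Ka} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[KaM]{KaM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem[KoM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ma]{Ma} B.~Mazur, \emph{Frobenius and the Hodge filtration (estimates)}, Ann. of Math. (2) \textbf{98} (1973), 58--95.

\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals II}, Proc. Amer. Math. Soc. \textbf{140} (2012), 805--810.

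\bibitem[MS]{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem[Og]{Og} A.~Ogus, \emph{On the Hasse locus of a Calabi--Yau family}, Math. Res. Lett. \textbf{8} (2001), 35--41.

\bibitem[ST]{ST} V.~Srinivas and S.~Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. \textbf{305} (2017), 456--478; arXiv:1503.08772.

\bibitem[St]{St} J.~Stienstra, \emph{The generalized de Rham--Witt complex and congruence differential equations}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math. \textbf{89}, Birkh\"auser, 1991, 337--358.

\end{thebibliography}

\end{document}
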